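\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}

\begin{document}

\title{Integrable equations of Toda type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

The equivariant Gromov-Witten potential $\CF=\sum_g\eps^{2g}\CF_g$ of
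$\CP^1$ satisfies Pandharipande's equation (Okounkov and Pandharipande
\cite{OP})
\begin{equation} \label{rahul}
\p_0\bar\p_0\CF = \exp(\nabla^2\CF) , \qquad
\nabla = \eps^{-1}\bigl(e^{\eps\p/2}-e^{-\eps\p/2}\bigr) .
\end{equation}
Since $\p_0-\bar\p_0=\nu\p$, where $\nu$ is the equivariant parameter, this
is an equation in two independent variables. Getzler \cite{G} showed that
the linear relation among the three vector fields defines a reduction of the
Toda lattice. The flows of this reduction provide \eqref{rahul} with
infinitely many symmetries.

Every semisimple cohomological field theory is now known to be governed by an
integrable hierarchy (Dubrovin and Zhang \cite{DZ}, Buryak, Posthuma and
Shadrin \cite{BPS}). In general, the equations of this hierarchy acquire new
nonlinear terms in each genus. In \eqref{rahul}, by contrast, the genus
enters only through a linear operator with constant coefficients. We ask
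which other integrable equations share this property.

An \textbf{equation of Toda type} has the form
\begin{equation} \label{type}
\PP\CF = f(\QQ\CF) ,
\end{equation}
where $f$ is a nonlinear function of one variable, and $\PP$ and $\QQ$ are
operators with constant coefficients in two variables $x$ and $t$. The
operators are arbitrary homogeneous series in $\eps^2$, whose leading terms
are coprime and have order $N\ge2$; they may have infinite order in both
variables. In terms of $u=\QQ\CF$, these are the equations of scalar field
theories with a nonlocal propagator and a local potential. They include the
continuum form of the Fermi-Pasta-Ulam chains, and nonlocal wave equations of
Boussinesq type.

We prove that the integrable equations of Toda type are classified by cubic
algebras. Let $B$ be a commutative algebra of dimension $3$, let $\Delta$ be
a quadratic form in $\p_x$ and $\p_t$ with coefficients in $B$ and vanishing
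discriminant, and let $\ell$ be a linear form on $B$ with $\ell(1)=0$. These
data define the \textbf{cubic equation}
\begin{equation} \label{cubic}
\ell\bigl(\exp(\nabla_\Delta^2\CF)\bigr) = 0 , \qquad
\nabla_\Delta^2 = 2\eps^{-2}\bigl(\cosh(\eps\sqrt\Delta)-1\bigr) .
\end{equation}
Our main result, Theorem \ref{Main}, states that \emph{an equation of Toda
type has infinitely many independent symmetries if and only if it is
equivalent to a cubic equation, and that otherwise it has at most $2N$.} In
particular, there are no integrable equations with $N>2$.

The cubic equations fall into five families. Let $X_1$, $X_2$ and $X_3$ be
constant vector fields on the plane, and write $\nabla_i^2=\nabla^2_{X_i^2}$,
$\mathsf{S}_i=\eps^{-1}\sinh(\eps X_i)$ and $\mathsf{C}_i=\cosh(\eps X_i)$.
The families are
\begin{subequations} \label{list}
\begin{gather}
\ell_1e^{\nabla_1^2\CF}+\ell_2e^{\nabla_2^2\CF}+\ell_3e^{\nabla_3^2\CF}=0 ,
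\label{hirota} \\
1+X_3\mathsf{S}_2\CF = \exp\bigl((\nabla_1^2-\nabla_2^2)\CF\bigr) ,
\label{volterra} \\
1+X_2X_3\CF = \exp(\nabla_1^2\CF) , \label{toda} \\
(2X_3\mathsf{S}_1+X_2^2\mathsf{C}_1)\CF+2(X_2\mathsf{S}_1\CF)^2 = 0 ,
\label{ilw} \\
\bigl(X_2X_3+\tfrac{1}{12}\eps^2X_1^4\bigr)\CF+\half(X_1^2\CF)^2 = 0 .
\label{kp}
\end{gather}
\end{subequations}
The first is a reduction to two variables of the difference equation of
Hirota \cite{H}, and the others are limits of it. After a quadratic
polynomial is added to $\CF$, the third becomes \eqref{rahul}; the last is
the Boussinesq equation. These equations, and their soliton solutions, are
classical. What is new is that the list is complete.

Two consequences are drawn in Section \ref{consequences}. Among the equations
$u_{tt}+\mathsf{a}u_t+\mathsf{b}u=\QQ f(u)$ of Toda type, where $\mathsf{a}$,
$\mathsf{b}$ and $\QQ$ are series in $\p_x$, the only integrable ones are
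\eqref{rahul} and the Boussinesq equation. And if the potential of a
semisimple cohomological field theory of rank $2$ satisfies an equation of
Toda type of order $2$, then this equation is in the list \eqref{list}. The
appendix extends the classification to equations in any number of variables
whose reductions to two variables are integrable. All of our results concern
formal series. We do not treat $N=1$, where there are further examples, such
as the modified Korteweg-de Vries equation.

Earlier classifications by symmetries assume that the equation is polynomial
and homogeneous (Sanders and Wang \cite{SW}, Mikhailov, Novikov and Wang
\cite{MNW}), or fix the kind of nonlocality in advance (Mikhailov and Novikov
\cite{MN}, Yamilov \cite{Y}). For the Fermi-Pasta-Ulam chain, where $\PP$ and
$\QQ$ are given, obstructions to formal integrability were found by Dubrovin
\cite{D} and by Gallone, Ponno and Rink \cite{GPR}. For recent classification
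results in rank $1$, see Blot, Carlet, Makris and Shadrin \cite{BCMS} and
Hern\'andez Iglesias \cite{HI}. In our problem, the two operators and the
nonlinearity are all unknown.

The proof rests on the principle of Zakharov and Schulman \cite{ZS} that
integrability forces scattering amplitudes to vanish on resonances; its
relativistic version is explained by Dorey \cite{Do}. We let some of the
momenta tend to zero, and obtain two exact identities, \eqref{four} and
\eqref{five}. The first is a form of the condition of asymptotic
integrability of Kamchatnov \cite{Ka}, and one coefficient of the second is
the obstacle of Kodama \cite{HK}. Together, they reduce the unknown functions
to a cubic polynomial and a choice of sign.

\section{Equations of Toda type}

The power of $\eps$ in any of our formulas is determined by the number of
derivatives, so from now on we set $\eps=1$. A \textbf{momentum} is a pair
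$\xi=(k,\om)$. To a power series $P(k,\om)$, we associate the operator
$\PP=P(\p_x,\p_t)$.

\begin{definition} \label{def}
Equation \eqref{type} is of \textbf{Toda type}, of order $N\ge2$, if
\begin{enumerate}
\item $P=P_0+P_2+P_4+\dotsb$ and $Q=Q_0+Q_2+Q_4+\dotsb$, where $P_r$ and
$Q_r$ are complex forms of degree $N+r$, and $P_0$ and $Q_0$ are coprime;
\item $f\in u\,\C\ps{u}$ and $f''(0)\ne0$;
\item the formal curve $P=f'(0)Q$ consists of $N$ smooth branches with
distinct tangents, none of which is a line.
\end{enumerate}
\end{definition}

Given (1), the other conditions only serve to fix a general base point. If
$f$ is any nonlinear analytic function and $P/Q\ne P_0/Q_0$, they may be
achieved by adding a polynomial of degree $N$ to $\CF$.

Consider the algebra of all formal sums of monomials in the variables
$\p_x^i\p_t^j\CF$, $i+j\ge N$. Let $\CA$ be its quotient by the closed ideal
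generated by the derivatives of $\PP\CF-f(\QQ\CF)$. We filter $\CA$ by giving
$\p_x^i\p_t^j\CF$ the degree $i+j-N$.

\begin{definition}
A \textbf{symmetry} is a continuous derivation of $\CA$ which commutes with
$\p_x$ and $\p_t$ and raises the filtration by at least $1$. The equation is
\textbf{integrable} if its space of symmetries is infinite-dimensional.
\end{definition}

Two equations are \textbf{equivalent} if they are related by the following
operations, each of which preserves the filtered algebra $\CA$ and its
symmetries: a linear change of $x$ and $t$; multiplication of $P$ and $Q$ by
the same invertible even series; a linear transformation, applied both to the
pair $(Q,P)$ and to the graph of $f$.

Choose coordinates in which $\om^N$ occurs in $P_0-f'(0)Q_0$, and let $w$ be
the vector with components $\p_x^{N-b}\p_t^b\CF$, $0\le b<N$. By the formal
implicit function theorem, $\CA$ is the algebra of formal sums of monomials
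in the components of the vectors $\p_x^nw$, $n\ge0$. The equation takes the
form $\p_tw=A[w]$, and a symmetry takes the form $\delta w=C[w]$. Both $A$
and $C$ vanish on constants.

Let $\CO=\C\ps{w}$, and let $K$ be its field of fractions. On constants,
$u=\QQ\CF$ becomes an element of $\CO$ with nonzero linear term. Put
$m=f'(u)$. By Weierstrass preparation and Hensel's lemma, $P-mQ$ is a unit
multiple of $\prod_{j=1}^N(\om-\om_j(k))$, where the \textbf{branches}
$$
\om_j(k) = c_jk+O(k^3) \in \CO\ps{k}
$$
are odd and nonlinear. The \textbf{symbol} and the \textbf{propagator} of the
equation are
$$
S = \frac PQ = \sum_{r\text{ even}} k^rS_r(z) , \quad z=\frac{\om}{k} ,
\qquad\qquad G = \frac{1}{S-m} = \frac{Q}{P-mQ} .
$$
Both are even functions of $\xi$, and the $S_r$ are rational functions. Since
$P_0$ and $Q_0$ are coprime, $Q_0(1,c_j)$ is a unit of $\CO$. Since
$S_0(c_j)=f'(u)$, each $c_j$ is transcendental over $\C$. Thus, if $n\ge2$ is
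the least positive integer such that $S_n\ne0$, then $\om_j-c_jk$ has order
exactly $n+1$ over $K$, for every $j$.

Linearizing $A$ and $C$ at a constant, and replacing $\p_x$ by $k$, we obtain
commuting matrices $\mathbf{a}(k)$ and $\mathbf{c}(k)$ with entries in
$k\,\CO\ps{k}$. The function $e^{kx+\om_jt}$ solves the linearization of
\eqref{type}, hence
$$
\mathbf{e}_j(k) = \bigl( k^{N-b}\om_j^b/Q(k,\om_j) \bigr)_{0\le b<N}
$$
is an eigenvector of $\mathbf{a}(k)$ with eigenvalue $\om_j(k)$. These
vectors form a basis over $\CO\ps{k}$, in which $\mathbf{c}(k)$ is diagonal
too. Its eigenvalues $\Om_j(k)$ are the \textbf{frequencies} of the symmetry.

\section{Waves}

In this section, we study the solutions which are superpositions of finitely
many infinitesimal exponentials. We use two backgrounds: the origin $w=0$,
with ground field $\Bbbk=\C$, and the generic constant, with ground field
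$\Bbbk=K$.

Let $R$ be a ring of formal power series over $\Bbbk$, with field of
fractions $L$. Let $I$ be a finite set, and for each $a\in I$, choose a
momentum $\xi_a=(k_a,\om_{j_a}(k_a))$, where $k_a$ is a nonzero element of
the maximal ideal of $R$. If $J\subset I$, let
$$
\xi_J=(k_J,\om_J)=\sum_{a\in J}\xi_a , \qquad
\Om_J=\sum_{a\in J}\Om_{j_a}(k_a) .
$$
We call $J$ \textbf{resonant} if $|J|\ge2$ and $\xi_J$ lies on some branch.

The algebra $E=L[e_a\mid a\in I]/(e_a^2)$ has basis $e_J=\prod_{a\in J}e_a$.
Let the derivations $\p_x$, $\p_t$ and $\delta$ act on $e_J$ by the scalars
$k_J$, $\om_J$ and $\Om_J$. A \textbf{wave} is a solution $w=\sum_Jw_Je_J$ of
$\p_tw=A[w]$ such that $w_\emptyset$ is the background and
$w_{\{a\}}=\mathbf{e}_{j_a}(k_a)$. The substitution makes sense, because each
coefficient of $A[w]$ is a polynomial in the $w_J$ whose coefficients are
power series in the $k_J$.

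\begin{lemma} \label{wave}
Suppose that no proper subset of $I$ is resonant.
\begin{enumerate}
\item If $I$ is not resonant, there is a unique wave, and it satisfies
$\delta w=C[w]$ for every symmetry.
\item If $\xi_I\ne0$ lies on the branch $j$, and the \textbf{defect}
$\Om_I-\Om_j(k_I)$ of some symmetry is nonzero, then a wave exists.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi=\p_tw-A[w]$ and $\Psi=\delta w-C[w]$. The coefficient $\Phi_J$ is
the sum of $(\om_J-\mathbf{a}(k_J))w_J$ and terms involving proper subsets of
$J$. Thus, the equations $\Phi_J=0$ for nonresonant $J$ have a unique
solution. The commutativity of $\p_t$ and $\delta$ in $\CA$ gives
$$
(\p_t-A')\Psi = (\delta-C')\Phi ,
$$
where $A'$ and $C'$ are the linearizations along $w$. We have $\Psi_J=0$ for
$|J|\le1$, and it follows by induction that $\Psi_J=0$ for all nonresonant
$J$. This proves (1).

In case (2), the coefficient of $e_I$ reads
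$(\om_I-\mathbf{a}(k_I))\Psi_I=(\Om_I-\mathbf{c}(k_I))\Phi_I$. Hence $\Phi_I$
has no component along $\mathbf{e}_j(k_I)$, and we may make it vanish by a
choice of $w_I$.
\end{proof}

Note that the defect is unchanged if we subtract $pk+q\om_j$ from every
$\Om_j$, for fixed $p,q\in\Bbbk$.

Write $\phi=f'''(u)/f''(u)^2$, $\psi=f''''(u)/f''(u)^3$, and
$G_{ab}=G(\xi_a+\xi_b)$.

\begin{proposition} \label{amplitude}
Assume the hypotheses of Lemma \ref{wave}(2). If $I=\{1,2,3\}$, then
\begin{equation} \label{A4}
\phi+G_{12}+G_{13}+G_{23} = 0 .
\end{equation}
If $I=\{1,2,3,4\}$ and $\xi_5=-\xi_I$, then
\begin{equation} \label{A5}
\psi+\phi\sum G_{ab}+\sum G_{ab}G_{cd} = 0 ,
\end{equation}
where the sums run over the $10$ pairs, and the $15$ sets of two disjoint
pairs, in $\{1,\dots,5\}$.
\end{proposition}
\begin{proof}
Evaluate the identity $\PP u=\QQ f(u)$ of $\CA$ on the wave. We have
$u_{\{a\}}=1$, and
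$$
(P-mQ)(\xi_J)\,u_J = Q(\xi_J) \sum_\pi f^{(|\pi|)}(u_\emptyset)
\prod_{J'\in\pi}u_{J'} ,
$$
where $\pi$ runs over the partitions of $J$ into at least two blocks. For
$J=I$, the left-hand side vanishes and $Q(\xi_I)\ne0$, so the sum vanishes.
Eliminate the $u_J$ recursively, using
$G(\xi_{I\setminus\{a\}})=G_{a5}$ in the second case.
\end{proof}

A \textbf{generic wave} is one at the origin, with $R=\C\ps{k_a\mid a\in I}$.
It exists for any choice of branches, since no branch is a line. The generic
waves separate the elements of $\CA$. Indeed, if the terms of lowest
polynomial degree in some element have degree $|I|$, then the coefficient of
$e_I$ in its value is their polarization, evaluated on the basis vectors
$\mathbf{e}_{j_a}(k_a)$.

Call the branch $i$ \textbf{free} if $k$, $\om_i$ and $\Om_i$ are linearly
independent over $K$ for some symmetry.

\begin{lemma} \label{free}
A symmetry is determined by its frequencies at the origin. If there are more
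than $2N$ independent symmetries, then some branch is free.
\end{lemma}
\begin{proof}
If the frequencies vanish at the origin, then $C$ vanishes on all generic
waves, by Lemma \ref{wave}(1). Hence the symmetries such that
$\Om_j\in\C k+\C\om_j$ at the origin, for all $j$, span a space of dimension
at most $2N$. Finally, independence at the origin implies independence over
$K$.
\end{proof}

\begin{lemma} \label{limit}
Suppose that a sequence of equations of Toda type converges coefficientwise
to an equation of Toda type, and that for all of them, including the limit,
$\om_j'''(0)\ne0$ at the origin for every $j$. Choose a symmetry of each
equation in the sequence. If their frequencies at the origin converge
coefficientwise, then the symmetries converge to a symmetry of the limit.
\end{lemma}
\begin{proof}
Let $C_d$ be the part of $C$ of polynomial degree $d$. The $C_1$ converge by
hypothesis. Take a generic wave with $|I|=d$. By Lemma \ref{wave}(1), the
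polarization of $C_d$ is the difference between $\Om_Iw_I$ and an expression
in $C_1,\dots,C_{d-1}$ and the $w_J$. Let $V$ be a sufficiently high power of
$$
\prod_{|J|\ge2}\prod_{j=1}^N\bigl(\om_J-\om_j(k_J)\bigr) .
$$
By induction, the product of $V$ and this polarization is a convergent
sequence of power series. A factor of $V$ has order $3$ if all of $J$ lies on
the branch $j$, and order $1$ otherwise; this is true in the limit as well.
Division by $V$ is carried out degree by degree, by inverting multiplication
by its leading form, which remains injective in the limit. Thus the $C_d$
converge. The equation $[\p_t,\delta]=0$ passes to the limit.
\end{proof}

\section{The equation of a cubic algebra}

Let $(B,\Delta,\ell)$ be as in the introduction. Choose a basis
$\{1,\alpha,\beta\}$ of $B$ with $\ell(\alpha)\ne0$, and define $\PP$ and
$\QQ$ by
$$
\nabla_\Delta^2 = \Delta+\tfrac{1}{12}\Delta^2+\tfrac{1}{360}\Delta^3+\dotsb
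\equiv \alpha\PP+\beta\QQ \pmod{\C\ps{\p_x,\p_t}} .
$$
Then \eqref{cubic} takes the form \eqref{type}, where $f$ is defined by
$\ell(e^{\alpha f(u)+\beta u})=0$. There is a polynomial
$F(m)=F_0+F_1m+F_2m^2+F_3m^3$ such that
$$
(m\alpha+\beta)^2 \equiv F(m)\,\alpha \pmod{\C+\C(m\alpha+\beta)} ,
$$
and on differentiating the equation for $f$ twice, we find that
\begin{equation} \label{ode}
f'' = -F(f') .
\end{equation}
Adding scalars to $\alpha$ and $\beta$, we may arrange that
$\alpha\beta\in\C$. Associativity is then equivalent to the multiplication
table
\begin{equation} \label{table}
\alpha\beta=-F_0F_3 , \quad
\alpha^2=-F_1F_3+F_2\alpha-F_3\beta , \quad
\beta^2=-F_0F_2+F_0\alpha-F_1\beta .
\end{equation}
Thus, every $F$ comes from a unique algebra with a basis of $B/\C$ (Delone
and Faddeev \cite{DF}).

Suppose that the equation is of Toda type. A pencil spanned by two coprime
binary quadratic forms contains exactly two squares, up to scale, so we may
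assume that $P_0=\om^2$ and $Q_0=k^2$. In other words,
\begin{equation} \label{normal}
\Delta = \alpha\om^2+2\varrho k\om+\beta k^2 , \qquad
\varrho^2=\alpha\beta=-F_0F_3 .
\end{equation}
Denote the resulting symbol by $S^{F,\varrho}$. The term
$\frac{1}{12}\Delta^2$ gives
\begin{equation} \label{SF}
S^{F,\varrho} = z^2+\tfrac{1}{12}k^2F(z^2)+O(k^4) .
\end{equation}
Conversely, $F$, $\varrho$ and $m_0=f'(0)$ define an equation of Toda type
whenever $\varrho^2=-F_0F_3$ and $m_0F(m_0)\ne0$. By \eqref{SF}, both of its
branches have $\om_j'''(0)\ne0$.

Let us explain the list \eqref{list}. Since $F\ne0$, the algebra $B$ is
generated by one element, so its local factors have the form
$\C[\eta]/(\eta^d)$. In each factor, $\Delta$ is either a square or a
multiple of $\eta$. The possibilities for $\Delta$ are
\begin{gather*}
(X_1^2,X_2^2,X_3^2) , \qquad (X_1^2,(X_2+\eta X_3)^2) , \qquad
(X_1^2,\eta X_2X_3) , \\
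(X_1+\eta X_2+\eta^2X_3)^2 , \qquad \eta X_1^2+\eta^2X_2X_3 .
\end{gather*}
As $f$ is nonlinear, $\ell$ vanishes on no nonzero ideal. Normalizing it by a
change of $\eta$, we obtain \eqref{hirota}--\eqref{kp}.

\begin{theorem} \label{exist}
For a cubic equation of Toda type, every pair of odd series
$(\Om_1,\Om_2)$ is the pair of frequencies at the origin of a symmetry.
\end{theorem}
\begin{proof}
The variety $\varrho^2=-F_0F_3$ is irreducible, and $B\cong\C^3$ when $F$ has
three distinct roots. By Lemma \ref{limit}, it suffices to treat
\eqref{hirota}.

Put $Y_1=X_2+X_3$ and $\ell_1=\lambda_2-\lambda_3$, and so on cyclically; the
numbers $\lambda_i$ are distinct. After a translation, \eqref{hirota} becomes
the following equation for $\tau=e^\CF$, where $T_i=e^{Y_i}$:
\begin{equation} \label{fay}
\sum_{\text{cyclic}}(\lambda_2-\lambda_3)\,T_1\tau\cdot T_2T_3\tau = 0 .
\end{equation}
We use the soliton solutions of Hirota \cite{H} and Miwa \cite{M}: for
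arbitrary $\lambda_1$, $\lambda_2$ and $\lambda_3$, equation \eqref{fay}
holds identically if $T_i=T_{\lambda_i}$ and
\begin{equation} \label{soliton}
\tau = \sum_{J\subset I}e_J\prod_{a<b\in J}
\frac{(p_a-p_b)(q_a-q_b)}{(p_a-q_b)(q_a-p_b)} , \qquad
T_\lambda e_a = \frac{\lambda-p_a}{\lambda-q_a}\,e_a .
\end{equation}

The $Y_i$ satisfy one linear relation $\sum n_iY_i=0$. Let
$W(\lambda)=\sum n_i\log(\lambda-\lambda_i)$. The conic
$\sum\ell_iX_i^2=\sum_{\text{cyclic}}\ell_1Y_2Y_3=0$ in the projective plane
is parametrized by $Y_i=(\lambda-\lambda_i)^{-1}$. By Definition \ref{def},
the line $\sum n_iY_i=0$ meets it in two distinct points, and avoids the four
points $\lambda=\lambda_i,\infty$, at which $X_1^2=X_2^2=X_3^2$. Thus $W$ has
two nondegenerate critical points $\mu_1$ and $\mu_2$.

Near $\mu_j$, let $p\mapsto q$ be the involution which preserves $W$. The
equations $Y_i(\xi)=\log\bigl((\lambda_i-p)/(\lambda_i-q)\bigr)$ are
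consistent, and by the case $|I|=1$ of \eqref{soliton}, they parametrize the
branch $j$. Hence $p=p^{(j)}(k)$ and $q=p^{(j)}(-k)$, where $p^{(j)}$ has
constant term $\mu_j$ and nonzero linear term. With these values of $p_a$ and
$q_a$, the functions $\CF=\log\tau$ give the generic waves, up to rescaling
of the $e_a$.

Fix $\lambda\notin\{\lambda_i,\mu_j\}$, and let
$\sigma=(\sigma_x,\sigma_t)$ be the gradient of $(T_\lambda-1)\CF$. Equation
\eqref{fay} for the triples $(\lambda_i,\lambda_3,\lambda)$, $i=1,2$, reads
\begin{equation} \label{riccati}
(\lambda_3-\lambda)e^{s_3}+(\lambda-\lambda_i)e^{s_i}
+(\lambda_i-\lambda_3)e^{(T_i-1)(T_3-1)\CF} = 0 , \qquad
s_i=\frac{e^{Y_i}-1}{Y_i}\,Y_i(\sigma) .
\end{equation}
Regard these as two equations for an unknown pair $\sigma$. Their linear part
in $\sigma$ is a matrix over $\C\ps{\p_x,\p_t}$, whose constant term is
invertible because $W'(\lambda)\ne0$. They therefore have a unique solution
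in the maximal ideal of $\CA$, and a unique solution in that of $E$; the
first evaluates to the second.

Let $T$ be the continuous endomorphism of $\CA$ which commutes with $\p_x$
and sends $w$ to $w+\p_x\sigma$. Evaluation on a generic wave intertwines $T$
with $T_\lambda$. Since these waves separate $\CA$, we see that $T$ commutes
with $\p_t$. As $T-1$ raises the filtration, $\log T$ is a symmetry, with
frequencies
$$
\Om_j(k) = \log\frac{\lambda-p^{(j)}(k)}{\lambda-p^{(j)}(-k)} .
$$
The coefficient of $k^{2r+1}$ is a rational function of $\lambda$ whose only
pole is at $\mu_j$, of order exactly $2r+1$. These functions are linearly
independent. Hence, as $\lambda$ varies, the frequencies span all pairs of
odd series modulo any power of $k$. Lemma \ref{limit} completes the proof.
\end{proof}

We can now state the classification.

\begin{theorem} \label{Main}
For an equation of Toda type of order $N$, the following are equivalent:
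\begin{enumerate}
\item it has more than $2N$ independent symmetries;
\item it is integrable;
\item $N=2$, and the equation is equivalent to a cubic equation.
\end{enumerate}
\end{theorem}

By Theorem \ref{exist} and Lemma \ref{free}, it remains to show that an
equation with a free branch satisfies (3). This occupies the next two
sections, in which we assume that a free branch exists, and work at the
generic background.

\section{Resonances of four waves}

Fix branches $i$ and $j$, possibly equal, and write $c=c_i$ and
$v=\om_j'(k)$. Since $v$ is not constant, we may define elements of
$K\ls{k}$ by
\begin{equation} \label{g}
G\bigl(k+y,\om_j(k)+\om_i(y)\bigr) = \sum_{s=-1}^\infty g_s(k)\,y^s , \qquad
g_* = \frac{1}{S_0(v)-m} .
\end{equation}
A dot denotes the derivative with respect to $k$. Near the branch $i$, we
have
\begin{equation} \label{pole}
G = \frac{k\,(Z_0+Z_1k^2+\dotsb)}{\om-\om_i(k)}+H , \qquad
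H\in K\ps{k^2,z-c} ,
\end{equation}
where $Z_0=1/S_0'(c)$. Denote the constant term of $H$ by $H_0$.

When calculating defects, we always subtract a combination of $k$ and $\om$
from the frequencies, so that $\Om_i$ either vanishes or has order
$r\ne1,n+1$. On a free branch, we choose a symmetry for which the second
alternative holds.

\begin{proposition} \label{n2}
We have $n=2$.
\end{proposition}
\begin{proof}
Suppose that $n\ge4$, and let $\zeta=e^{2\pi\sqrt{-1}/n}$. Over
$R=K\ps{k,\theta}$, place three momenta on a free branch $i$, with
$$
k_1=k(1+\theta) , \qquad k_2=k(-1+\theta) , \qquad k_3=k(b-\theta) .
$$
For odd $r\ge3$, let
$$
\chi_r(b) = \frac{(b+\theta)^r-(b-\theta)^r}{2r\theta}
= b^{r-1}+\tfrac16(r-1)(r-2)b^{r-3}\theta^2+\dotsb .
$$
Divide the equation $\om_I=\om_i(k_I)$ by $k^{n+1}\theta$. Modulo $k$, it
becomes $\chi_{n+1}(b)=\chi_{n+1}(1)$, so it has a solution $b\in R$ with
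constant term $\zeta$. Let $b_0(\theta)$ be its value at $k=0$.

The coefficient of $k^r$ in the defect is a nonzero multiple of
$$
(1+\theta)^r+(-1+\theta)^r+(b_0-\theta)^r-(b_0+\theta)^r .
$$
If $r$ is even, this equals $2$ at $\theta=0$. If $r$ is odd, its vanishing
means that $\chi_r(b_0)=\chi_r(1)$, which forces
$$
b_0 = \zeta\bigl(1+\tfrac16(r-2)(1-\zeta^{-2})\theta^2+\dotsb\bigr) .
$$
This formula holds for $r=n+1$, and hence for no other $r$. Thus the defect
is nonzero.

The ratios $k_a/k_b$ at $k=0$ are nonconstant functions of $\theta$, so no
pair is resonant, and \eqref{A4} applies. By \eqref{pole}, its terms of order
$k^{-n}$ give
$$
\sum_{a<b}\frac{k^n(k_a+k_b)}{k_a^{n+1}+k_b^{n+1}-(k_a+k_b)^{n+1}}
\bigg|_{k=0} = 0 .
$$
At $\theta=0$, the three summands equal
$$
\frac{1}{n+1} , \qquad \frac{1}{1+(2\cos\frac\pi n)^n} , \qquad
\frac{1}{1+(-1)^{n/2}(2\sin\frac\pi n)^n} .
$$
If $n\ne6$, all three are positive. If $n=6$, the last has a pole and the
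others do not. In either case, we have a contradiction.
\end{proof}

From now on, we write $h=S_2$, and $\om_i(k)=ck+\gamma k^3+\dotsb$, where
$\gamma=-Z_0h(c)\ne0$.

\begin{proposition} \label{N2}
Let $i\ne l$ be branches, at least one of which is free. With $j=i$ in
\eqref{g}, we have
\begin{equation} \label{four}
\phi+g_*+2g_0 = \frac{c-c_l}{v-c_l}\,\dot g_{-1} .
\end{equation}
In particular, $N=2$.
\end{proposition}
\begin{proof}
Over $R=K\ps{k,y}$, place three momenta on the branch $i$, with $k_1=k+s$,
$k_2=-k+s$ and $k_3=y$. By the implicit function theorem, there is a unique
$s$ in the maximal ideal such that $\xi_I$ lies on the branch $l$, and
$$
2s = -\frac{c-c_l}{v-c_l}\,y+O(y^2) .
$$
The terms of lowest order in $y$ show that $k_I\ne0$ and that no pair is
resonant.

Let $\pi_r=(k-\half y)^r+(-k-\half y)^r+y^r$. If $\Om_i\ne0$, the leading
form of $\Om_I$ is a multiple of $\pi_r$. If $\Om_l\ne0$, that of
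$\Om_l(k_I)$ is a multiple of a power of $\pi_3$. At least one of these
frequencies is nonzero. The two forms cannot cancel, since $r\ne3$, and $y$
divides $\pi_3$ while $y^2$ does not divide $\pi_r$. Thus the defect is
nonzero.

As $G$ is even, we have $G_{13}=\sum_pg_p(k+s)y^p$ and
$G_{23}=\sum_pg_p(k-s)(-y)^p$, while $G_{12}=g_*+O(y)$. The coefficient of
$y^0$ in \eqref{A4} is now \eqref{four}.

Take $i$ to be free. By \eqref{pole}, $g_{-1}=k(Z_0+\dotsb)/(c-v)$ has a pole
at $k=0$, so $\dot g_{-1}\ne0$. Since $v\ne c$, equation \eqref{four}
determines $c_l$. Hence there is only one branch $l\ne i$.
\end{proof}

We may now assume that $P_0=\om^2$ and $Q_0=k^2$. The two branches have
slopes $\pm c$, where $c^2=m$. The $S_r$ are polynomials, and
$h=P_2(1,z)-z^2Q_2(1,z)$ has degree at most $6$.

Near either branch, define $U=\sum_rk^rU_r(z)$ by the equation $f'(U)=S$.
Identity \eqref{four} says that $U$, a function on the plane of momenta,
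solves the dispersionless limit of the original equation.

\begin{lemma} \label{selfdual}
Near each branch, $\p_k^2U=\p_\om^2f(U)$.
\end{lemma}
\begin{proof}
Let $\p_\pm=\p_k\pm c\,\p_\om$, where $c$ is held constant. Along the branch,
we have
\begin{gather*}
g_{-1}=\frac{1}{\p_+S} , \qquad 2g_0=-\frac{\p_+^2S}{(\p_+S)^2} , \qquad
\p_\pm S=(\pm c-v)\,\p_\om S , \\
\frac{d}{dk} = \frac{(v+c)\p_+-(v-c)\p_-}{2c} , \qquad
g_*=\frac{1}{v^2-c^2} .
\end{gather*}
Multiplying \eqref{four} by $\p_+S\,\p_-S$, we obtain
$$
\phi\bigl((\p_kS)^2-m(\p_\om S)^2\bigr)+(\p_\om S)^2
= \p_k^2S-m\,\p_\om^2S .
$$
This holds identically in $k$ and $u$. Since $f''(0)\ne0$, we may use $k$ and
$z=\om_i(k)/k$ as coordinates instead. Then $u=U$ and $m=S$, and the lemma
follows by the chain rule.
\end{proof}

\begin{proposition} \label{parity}
On each branch, $f''(u)/h(c)$ is a nonzero constant. Either $h$ is even, or
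$h=q_0z+q_2z^5$ and $S_4(0)=\frac14q_0^2$.
\end{proposition}
\begin{proof}
We have $f'(U_0)=z^2$, $f''(U_0)U_2=h$, and
$$
\p_k^2(k^rU_r) = k^{r-2}\bigl(r(r-1)U_r-2(r-1)zU_r'+z^2U_r''\bigr) .
$$
The coefficient of $k^0$ in Lemma \ref{selfdual} gives $U_2'=0$, which is the
first assertion. It follows that $h(c)/h(-c)$ is constant, so $h$ is even or
odd.

Fix a branch, and rescale $u$ and $f$ so that $U_2=1$. The coefficient of
$k^4$ in $f(U)$ is $z^2U_4+\half h$, and we find that
$$
20(U_4-zU_4') = h'' , \qquad S_4 = hU_4+\frac{hh'}{4z} .
$$
By the second equation, $U_4$ is rational. If $h=q_0z+q_1z^3+q_2z^5$, the
first equation has a rational solution only when $q_1=0$, and then $U_4$ is a
polynomial. The value of $S_4(0)$ follows.
\end{proof}

Since $dc/du=f''(u)/2c$, we obtain the formulas
\begin{equation} \label{phi}
\phi = \frac{h'(c)}{2c\,h(c)} , \qquad
\psi = \frac{1}{2c}\frac{d\phi}{dc}+2\phi^2 .
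\end{equation}

\section{Resonances of five waves}

\begin{proposition} \label{soft}
Let $i$ be a free branch, and let $j$ be either branch. Put
$$
\Gamma = -\frac{Z_0}{v-c}-\frac{Z_1}{\gamma}+3H_0 .
$$
Then
\begin{multline} \label{five}
\psi+\phi\,(\Gamma+g_*+6g_0)+\Gamma\,(g_*+2g_0)-\frac{2Z_0}{\gamma}\,g_2 \\
+\frac{3Z_0\dot g_{-1}-6\gamma g_{-1}^2}{v-c}+6g_0^2+6g_{-1}g_1 = 0 .
\end{multline}
\end{proposition}
\begin{proof}
Let $R=K\ps{k,\theta}$ and $y=k\theta$. Place $\xi_1$, $\xi_2$ and $\xi_3$ on
the branch $i$, and $\xi_4$ and $\xi_5$ on the branch $j$, with
$$
k_1=k_2=y , \quad k_3=\kappa-2y , \quad k_4=k-\half\kappa , \quad
k_5=-k-\half\kappa .
$$
We require the five momenta to sum to zero. Divide this equation by $k$ if
$j\ne i$, and by $k^3$ if $j=i$. The implicit function theorem gives a
solution $\kappa\in kR$. Expanding in $K\ls{k}\ls{y}$, we have
\begin{equation} \label{kappa}
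\frac{\kappa}{k_1k_2k_3} = \frac{3\gamma}{v-c}+O(y^2) .
\end{equation}
The terms of lowest order in $y$ show that no sum of two of the five momenta
lies on a branch, so no proper subset of $I=\{1,2,3,4\}$ is resonant.

The defect is the sum of $2\Om_i(y)+\Om_i(\kappa-2y)$, which has order
$r\ne3$ in $y$, and $\Om_j(k-\half\kappa)-\Om_j(k+\half\kappa)$, which is
zero or has order $3$. Thus it is nonzero, and \eqref{A5} holds. We calculate
the coefficient of $y^0$ in \eqref{A5}.

Let $\{a,b,d\}=\{1,2,3\}$. For each of the three pairs,
$k_a^2+k_ak_b+k_b^2=3y^2+O(y^4)$. Hence \eqref{pole} gives
$$
G_{ab} = -\frac{Z_0+Z_1k_d^2}{3\gamma\,k_ak_b}\,(1+\mu y^2)+H_0+O(y^2) ,
$$
with the same $\mu\in K$ for the three pairs. By \eqref{kappa} and the
relation $\sum k_d^3=3k_1k_2k_3+O(y^5)$, we have, modulo $y$,
$$
\sum_dG_{ab} \equiv \Gamma , \qquad
\sum_dG_{ab}\,k_d^2 \equiv -\frac{Z_0}{\gamma} , \qquad
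\sum_dG_{ab}\,\frac{\kappa}{k_d} \equiv -\frac{3Z_0}{v-c} .
$$
Next, $G_{d4}=\sum_sg_s(k-\half\kappa)k_d^s$ and
$G_{d5}=\sum_sg_s(k+\half\kappa)(-k_d)^s$. Therefore,
\begin{align*}
G_{d4}+G_{d5} &= 2g_0+2g_2k_d^2-\frac{\kappa}{k_d}\,\dot g_{-1}+O(y^4) , \\
\sum_{a\ne b}G_{a4}G_{b5} &=
-\frac{6\gamma g_{-1}^2}{v-c}+6g_0^2+6g_{-1}g_1+O(y) ,
\end{align*}
where we have used that $\sum_{a\ne b}k_a/k_b=-3+O(y^2)$. Finally,
$G_{45}=g_*+O(y^6)$. The fifteen products in \eqref{A5} are the nine terms of
$\sum_dG_{ab}(G_{45}+G_{d4}+G_{d5})$ and the six terms $G_{a4}G_{b5}$, and
the proposition follows.
\end{proof}

By \eqref{phi}, the coefficients of \eqref{five} are rational functions of
$c$ which depend only on the symbol $S$. Since $c$ is transcendental, they
vanish identically. We call \eqref{five} the \textbf{pure identity} if $j=i$,
and the \textbf{mixed identity} if $j\ne i$. Both make sense for any series
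$S=z^2+k^2h(z)+\dotsb$ whose coefficients are polynomials, with $h\ne0$.

\begin{proposition} \label{even}
The polynomial $h$ is even.
\end{proposition}
\begin{proof}
Otherwise, $h=q_0z+q_2z^5$. Exchanging $x$ with $t$ and $P$ with $Q$ replaces
$h(z)$ by $-z^6h(1/z)$, so we may assume that $q_0\ne0$; after rescaling the
momenta, $q_0=2$. The symbols $\lambda^{-4}S(\lambda k,\lambda^3\om)$ belong
to equivalent equations, and so satisfy the pure identity. By Proposition
\ref{parity}, their limit as $\lambda\to0$ is $(z+k^2)^2$. This too satisfies
the pure identity, since the only denominators in its coefficients are powers
of $c$ and $h(c)$.

For this symbol, $\om_i=ck-k^3$, and the series \eqref{g} is
$$
\frac{1}{3ky\,(2c+3ky)} .
$$
Thus $g_2=-9k^2/16c^4$, while all of the other terms of \eqref{five} are
rational functions of $k$ which remain bounded as $k\to\infty$. This is a
contradiction.
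\end{proof}

The next two lemmas isolate the parts of the identities which determine $S$.

\begin{lemma} \label{mixed}
Fix $h$, and let $r\in\{4,6\}$. The coefficient of $k^{r-2}$ in the mixed
identity is an affine function of $S_4,\dots,S_r$. Its linear term in $S_r$
is injective on even polynomials.
\end{lemma}
\begin{proof}
Give $S_r$ the weight $r$. When $j\ne i$, the coefficients of $k^r$ in $v$,
and of $k^{r-s}$ in $g_s$, are polynomials of weight $r$ in the coefficients
of $S$. Furthermore, $v-c=-2c+O(k^2)$ is invertible.

We have $Z_0=1/2c$, $Z_1=-(2\gamma+h'(c))/4c^2$ and $H_0=-1/4c^2$. By
\eqref{phi}, it follows that
$$
(\phi+\Gamma)\,g_* = -\frac{1}{4c^2(v-c)^2} .
$$
Thus $g_2$ contributes a polynomial of weight $r$ to the coefficient of
$k^{r-2}$, and the remaining terms have weight at most $r-2$ in
$S_4,S_6,\dots$. This proves the first assertion.

For $S=z^2$, the series \eqref{g} is $-(k+y)^2/4c^2ky$, and the slope of its
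argument is $c(y-k)/(k+y)$. Perturb $S$ by $k^rz^a$. The resulting
displacement of the two branches does not affect the coefficient of $y^2$, to
first order. Hence the variation of $g_2$ is $-(-c)^ak^{r-2}/16c^4$ times the
coefficient of $y^4$ in $(1+y)^{r+4-a}(1-y)^a$. With $b=r+4-2a$, this
coefficient equals
$$
\tfrac{1}{24}(b^2-4)(b^2-36) \quad\text{if $r=4$}, \qquad
\tfrac{1}{24}(b^4-52b^2+240) \quad\text{if $r=6$}.
$$
The first expression vanishes only for odd $a$, and the second has no integer
roots.
\end{proof}

\begin{lemma} \label{pure}
Fix $h$, and let $r\ge6$ be even. The coefficient of $k^{r-6}$ in the pure
identity is the sum of a nonzero multiple of $S_r(c)$ and a function of
$S_4,\dots,S_{r-2}$. If $r=6$, this function is the sum of a nonzero multiple
of $S_4(c)^2$ and an affine function of $S_4$.
\end{lemma}
\begin{proof}
Write $S-m=\sum d_{ab}(z-c)^ak^{2b}$. Assign the level $a+b-1$ to $d_{ab}$,
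and the levels $1$ and $2$ to $\phi$ and $\psi$. Formula \eqref{A5} is
homogeneous under the linear substitution
$(k,\om-ck)\mapsto(\lambda k,\lambda^3(\om-ck))$. Hence the coefficient of
$k^{2l-4}$ in the pure identity is a polynomial of level $l$, whose
coefficients depend only on $d_{10}$ and $d_{01}$.

Since $S_r(c)=d_{0,r/2}$ has level $r/2-1$, it remains to show that the
monomials $d_{0,r/2}$ and $d_{02}^2$ really occur. To see this, we may set
all other quantities of positive level to zero, and normalize $d_{10}$ and
$d_{01}$. In other words, we take $c=0$ and
$$
G = \frac{k}{\om-k^3-\eta k^{r+1}} .
$$
Then $Z_0=\gamma=1$ and $g_*=-\Gamma=1/v$, and the left-hand side of
\eqref{five} becomes
\begin{equation} \label{model}
-\frac{1}{v^2}-\frac{2g_0}{v}-2g_2+\frac{3\dot g_{-1}}{v}
-\frac{6g_{-1}^2}{v}+6g_0^2+6g_{-1}g_1 .
\end{equation}
We have $v=3k^2+(r+1)\eta k^r$ and, for $-1\le s\le2$,
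$$
g_s = -\frac{\delta_{s,-1}}{3k}
+\frac\eta9\biggl(\binom{r}{s+2}-(-1)^s\biggr)k^{r-s-4}+O(\eta^2) .
$$
It follows that \eqref{model} equals
$$
-\tfrac{1}{108}(r-4)(r-1)(r+1)(r+2)\,\eta\,k^{r-6}+O(\eta^2) .
$$
This proves the first assertion.

For the second, take $r=4$ in this model, and put $\mu=5\eta/3$. Then
$$
v=3k^2(1+\mu k^2) , \qquad
\sum_sg_sy^s = -\frac{1}{3ky\,\bigl(1+\mu(k^2+ky+y^2)\bigr)} .
$$
The coefficient of $\mu^2$ in \eqref{model} is
$\frac19(-3+6+12-9-12+6+24)=\frac83$.
\end{proof}

As a check, for the dispersion law $\om=k^3+\eta_5k^5+\eta_7k^7$, these
calculations give $\frac{20}{27}(10\eta_5^2-7\eta_7)$ for the constant term
of \eqref{model}. This vanishes for the intermediate long wave equation,
where $\eta_5=-\frac1{15}$ and $\eta_7=\frac2{315}$.

\begin{proof}[Proof of Theorem \ref{Main}]
By Propositions \ref{n2} and \ref{even}, $h(z)=\frac1{12}F(z^2)$ for a
nonzero polynomial $F$ of degree at most $3$. By Proposition \ref{parity}, we
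may rescale $u$ and $f$ so that \eqref{ode} holds. Thus $f$ is the
nonlinearity of the cubic equation with the same $F$ and $m_0$.

Choose $\varrho$ with $\varrho^2=-F_0F_3$, and let $\hat S=S^{F,\varrho}$. By
Theorem \ref{exist}, the branches of the cubic equation are free, so $\hat S$
satisfies the pure and mixed identities. By \eqref{SF}, $\hat S_2=h$.

Since $h$ is even, the identities for $\bar S(k,\om)=S(k,-\om)$ are obtained
from those for $S$ by replacing $c$ by $-c$. Hence they hold as well. Let
$S_r^+$ and $S_r^-$ be the even and odd parts of $S_r$. Averaging the mixed
identities for $S$ and $\bar S$, and applying Lemma \ref{mixed}, we see that
$h$ determines $S_4^+$, and then $S_6^+$. Averaging the pure identities, and
applying Lemma \ref{pure} with $r=6$, we see that $h$ also determines
$(S_4^-)^2$.

The same argument applies to $\hat S$, so $S_4^+=\hat S_4^+$ and
$S_4^-=\pm\hat S_4^-$. By \eqref{normal}, changing the sign of $\varrho$ has
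the same effect on $\hat S$ as changing the sign of $\om$. We may therefore
assume that $S_4=\hat S_4$. By Lemma \ref{pure} and induction,
$S_r=\hat S_r$ for all $r$.

Thus $P/Q=\hat P/\hat Q$. Both fractions are in lowest terms in
$\C\ps{k,\om}$, so $(P,Q)$ is the product of $(\hat P,\hat Q)$ and an
invertible even series.
\end{proof}

\section{The equivariant Toda equation} \label{consequences}

We first characterize \eqref{rahul} among the equations which have order two
in time.

\begin{corollary}
Consider an equation of Toda type of order $2$ in which $Q$ is independent of
$\om$, and $P$ is a monic quadratic polynomial in $\om$. If it has more than
four independent symmetries, then it is equivalent either to the equivariant
Toda equation
\begin{equation} \label{equivariant}
1+\bigl(\p_t^2-\tfrac14\nu^2\p_x^2\bigr)\CF = \exp(\nabla^2\CF)
\end{equation}
for some $\nu\in\C$, or to the Boussinesq equation.
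\end{corollary}
\begin{proof}
To achieve $P_0=\om^2$ and $Q_0=k^2$, we add a multiple of $k$ to $\om$, add
a multiple of $Q$ to $P$, and rescale $Q$. This preserves the hypotheses. It
follows that $h$ has degree at most $2$, so $F=F_0+F_1m$ and $\varrho=0$. By
\eqref{table},
$$
\alpha^2=\alpha\beta=0 , \qquad \beta^2=F_0\alpha-F_1\beta .
$$
If $F_1=0$, then $Q=k^2$, $P=\om^2+\frac1{12}F_0k^4$, and $f$ is quadratic;
this is the Boussinesq equation.

If $F_1\ne0$, rescale the momenta so that $F_1=-1$. Then $Q=2\cosh k-2$ and
$P=\om^2+F_0(Q-k^2)$, while \eqref{ode} gives $f=F_0u+(m_0-F_0)(e^u-1)$.
After a rescaling of $t$, this is \eqref{equivariant}.
\end{proof}

Thus, the equivariant parameter is the only deformation of the Toda chain in
this class which preserves integrability. Our second corollary is a converse
to the theorem of Okounkov and Pandharipande; in its statement, we restore
$\eps$.

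\begin{corollary}
Let $\CF=\sum_g\eps^{2g}\CF_g$ be the potential of a semisimple cohomological
field theory of rank $2$ with flat unit, and let $x$ and $t$ be its primary
times, where $x$ corresponds to the unit. If $\CF$ satisfies an equation of
Toda type of order $2$, identically on the large phase space, then this
equation is equivalent to a cubic equation.
\end{corollary}
\begin{proof}
Let $w=(\p_x^2\CF,\p_x\p_t\CF)$. By \cite{BPS}, the derivative of $w$ along
each time is a series in $\eps^2$ whose coefficient of $\eps^{2g}$ is a
differential polynomial in $w$ of degree $2g+1$. These flows commute, and are
linearly independent.

By the string equation, the $x$-derivatives of $w$ are coordinates on the
large phase space. Hence the linear part of our equation at $\eps=0$ involves
$\p_t^2\CF$, and the system $\p_tw=A[w]$ which it defines coincides with the
flow of the hierarchy along $t$. The other flows are therefore symmetries,
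and Theorem \ref{Main} applies.
\end{proof}

\appendix

\section{Equations in more than two variables}

Let $P$ and $Q$ be power series on a space of momenta of any dimension.
Restricting them to a plane amounts to considering those solutions of
\eqref{type} which depend on only two linear combinations of the variables.
Equation \eqref{cubic} makes sense in this generality; we now require all
$2\times2$ minors of $\Delta$ to vanish.

\begin{theorem}
If the restriction of \eqref{type} to a general plane is an integrable
equation of Toda type, then \eqref{type} is equivalent to a cubic equation.
\end{theorem}
\begin{proof}
By Theorem \ref{Main}, $N=2$, and $f$ satisfies \eqref{ode} for some $F$. By
\eqref{table}, the data $B$, $\alpha$, $\beta$ and $\ell$ are determined by
$f$, and so are the same for all planes.

Let $\Delta_0=\alpha P_0+\beta Q_0$. On a general plane, $S$ is the symbol
associated with a form $\Delta=C\Delta_0+\rho$ of discriminant zero, where
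$C\ne0$ is a constant and $\rho$ is a scalar quadratic form. Let $\tilde S$
be the symbol associated with $\Delta_0$, and denote the homogeneous
component of degree $r$ by a superscript. Writing $Y=C\Delta_0$, we have,
modulo scalar series and terms of degree $8$,
$$
\nabla_\Delta^2 \equiv \bigl(1+\tfrac16\rho+\tfrac1{120}\rho^2\bigr)
\bigl(Y+\tfrac1{12}(1-\tfrac1{15}\rho)Y^2+\tfrac1{360}Y^3\bigr) .
$$
Therefore, on this plane,
$$
S^{(2)}=C\tilde S^{(2)}\ne0 , \qquad
S^{(4)}=C^2\tilde S^{(4)}-\tfrac1{15}\rho\,S^{(2)} .
$$
These equations show that $C$ and $\rho$ are restrictions of rational
functions on the whole space. The first is constant on a general plane, so it
is constant. The second is polynomial on a general plane, so it is a
quadratic form.

The form $\Delta=C\Delta_0+\rho$ is now globally defined, and its symbol is
$S$. Its discriminant vanishes on every plane, and hence, by polarization, so
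do all of its $2\times2$ minors.
\end{proof}

The resulting equations are again given by \eqref{list}, where the $X_i$ may
now be linearly independent, and $X_2X_3$ may be replaced by any quadratic
form in \eqref{toda} and \eqref{kp}. In three variables, they include
Hirota's equation, the two-dimensional Toda lattice and the
Kadomtsev-Petviashvili equation.

\end{document}
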